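\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Disaster Management Without a Cutoff: Keeping Networks Scale-Free Under Progressive and Adaptive Attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the nodes of a growing network are deleted in proportion to their degree, its power-law (PL) tail acquires an exponential cutoff, even if every orphaned link is reattached preferentially. We show that the cutoff disappears when each orphan uses one piece of local information, the degree of the neighbor it lost. We prove three results. (i) Let each orphan, with probability $q$, reconnect to a node of that same degree. Under an attack that selects nodes with probability proportional to $k^\theta$, the number of nodes of degree $k$ is then almost surely of order $nk^{-(1+\theta+1/q)}$, for all $k$ up to a power of the network size $n$. The rule needs no knowledge of the attack, and the exponent does not depend on the attack rate. For the linear attack and $q=1$ it is $3$, as in the unattacked network. (ii) If each orphan instead asks for a uniformly random smaller degree, a move previously used in networks with a hard degree cap, the degree distribution converges to an explicit PL with exponent between $2$ and $3$ against every adaptive choice of victims. (iii) Under the $k^\theta$ attack, an exponent $\gamma$ can be maintained with bounded average rewiring per step if and only if $\gamma>2+\theta$. At $\gamma=2+\theta$ the optimal cost is of order $\log n$, and the first rule attains it.
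\end{abstract}

\maketitle

\section{Introduction}

Many technological networks have a power-law (PL) degree distribution, $P(k)\propto k^{-\gamma}$, and rely on their hubs for short paths and efficient search \cite{AB}. We call the distribution {\em heavy tailed} if $2<\gamma\le3$, so that its variance diverges. Hubs are also the natural targets of an attack. In an engineered network, such as a peer-to-peer overlay, the designer decides what a node does when it loses a neighbor. We ask whether this local decision can keep the tail intact while an attack goes on.

\subsection{Progressive Attacks and the Exponential Cutoff}

An attack is {\em progressive} if it deletes nodes at a rate comparable to the growth rate of the network. Against uniformly random deletions, it is enough to replace each lost link by a new preferential link \cite{SR}.

Rezaei, Sarshar, Boykin and Roychowdhury \cite{RSBR} applied this compensation to a preferentially grown network \cite{BA} whose nodes are deleted {\em in proportion to their degree}. Their mean-field calculation gives a PL with an exponential cutoff, at a degree that is inversely proportional to the attack rate and does not grow with the network. The variance is therefore finite.

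Exponential tails also arise under preferential deletion without compensation \cite{FLL,BBK}. For preferential deletion of {\em edges} without repair, Gong and Samorodnitsky \cite{GS} recently proved that the PL is lost above a critical attack rate.

\subsection{Earlier Repair Schemes}

Karrer and Ghoshal \cite{KG} maintain a given distribution by inserting nodes whose degrees are distributed like those of the victims. Their scheme requires the attack kernel to be known, and their rate equation assumes that degrees stay uncorrelated.

The closest scheme to ours is that of Lu, Bulut and Szymanski \cite{LBS}, who maintain a PL {\em below a fixed hard cap} on the degree. The neighbors of a removed node use its degree to decide which degrees to connect to, and some of them also cut existing links. We take the idea of such degree requests from their work. Their analysis balances expected counts in a network that already has the target distribution, and it presumes that each requested degree is present. Without a cap this presumption fails for the largest hubs.

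Self-healing algorithms \cite{HST} withstand adversarial deletions, but they control distances and degree increases and do not rebuild lost hubs. For uniform deletion at constant size, Lynn, Holmes and Palmer \cite{LHP} find the exponent $1+1/p$ when a fraction $p$ of the lost links is reattached preferentially. Our exponent takes the same form at $\theta=0$, although the rule is different.

We know of no earlier proof that a repair rule sustains a PL without a cutoff or cap under degree-preferential node deletion.

\subsection{Keeping the Tail: A Summary of Results}

An attack could be undone trivially if all neighbors of the victim agreed on one replacement. We allow no such agreement. Each lost link is repaired on its own, knowing only the degree of the lost neighbor.

Section~\ref{sec:like} introduces {\em like-for-like compensation}, a one-parameter extension of the dynamics of \cite{RSBR}. We prove that it removes the cutoff for a large class of attack kernels and at every attack rate, even a rate that varies adaptively. It still works when only a fraction of the links follow it. We also prove that the tail under the original rule decays faster than every power.

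Section~\ref{sec:adaptive} allows the attacker to pick any victim. We show that one of the two moves of \cite{LBS}, combined with preferential growth and used with no cap, gives convergence to an explicit PL. The exponent can be set to any value above $2$.

Section~\ref{sec:cost} proves a lower bound on the rewiring needed by any protocol, which like-for-like compensation meets. The proofs use no mean-field approximation and no assumption on degree correlations.

\section{Reactive Grown Networks Under Preferential Attacks and Like-for-Like Compensation}
\label{sec:like}

Fix an integer $m\ge1$ and $r\in(0,1]$. We start from any graph with $t_0\ge2$ nodes and minimum degree at least $m$. Multiple links and loops are allowed, and a loop counts twice. Step $t$ begins with $t$ nodes and has three stages.

\begin{enumerate}
\item {\em Attack.} With probability $r_t$ a victim is removed. If its degree is $d$, the $d$ link ends at the victim become {\em orphans}. The far ends stay in place, so no other degree changes. A loop leaves two orphans.
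\item {\em Requests.} Each orphan, independently, may request a degree $j$. Requests are served one at a time. If some node currently has degree $j$, the orphan attaches to a uniformly chosen such node. Otherwise the request fails.
\item {\em Preferential ends.} Each remaining orphan in turn attaches to a node chosen in proportion to its current degree. A new node makes $m$ links in the same way. So does the victim, if there is one, which rejoins as a new node. These nodes enter the network, with degree $m$, at the end of the step.
\end{enumerate}

We write $N_k(t)$ for the number of nodes of degree $k$ at the start of step $t$. The letters $c,C$ denote positive nonrandom constants that depend only on the parameters and the initial graph. ``For large $t$'' means beyond an almost surely finite random time.

In this section the attacker may choose $r_t\in[r,1]$ in the light of the past. The victim is selected with probability proportional to $f(k)$, where $k$ is its degree. We assume that $f$ is nondecreasing, that $f(k)/k^\theta$ is nonincreasing for some $\theta>0$, and that
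\begin{equation}\label{eq:f}
\sum_{k\ge m}\frac1{kf(k)}<\infty .
\end{equation}
We scale $f$ so that $1\le f(k)\le k^\theta$. The main example is $f(k)=k^\theta$. Another is $f(k)\propto k+\mathrm{const}$, which mixes random failures with a targeted attack.

\medskip
\noindent\textbf{Like-for-Like Algorithm.} With probability $q$, an orphan requests the degree $d$ of the victim. Otherwise it makes no request.
\medskip

The case $q=0$, $f(k)=k$, $r_t=r$ is the model of \cite{RSBR}, up to the order of the operations within a step.

\begin{theorem}\label{thm:like}
Let $0<q\le1$ and $\gamma=1+\theta+1/q$.

(a) Almost surely, for large $n$ and all $m\le k\le n^{1/(5\gamma)}$,
\begin{equation}\label{eq:main}
\frac{c\,n}{k^{1+1/q}f(k)}\le N_k(n)\le\frac{C\,n}{k^{1+1/q}f(k)} .
\end{equation}
In particular $N_k(n)\asymp nk^{-\gamma}$ when $f(k)=k^\theta$.

(b) Almost surely, the number of orphans created up to step $n$ is $O(n)$ if $q<1$, and $O(n\log n)$ if $q=1$.

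(c) If instead $q=0$, the upper bound in (a) holds with $q$ replaced, also in $\gamma$, by any $\bar q\in(0,1]$.
\end{theorem}

For the attack of \cite{RSBR} the exponent is $2+1/q$. The choice $q=1$ gives $N_k(n)\asymp nk^{-3}$ at every attack rate, so the variance diverges as it does without an attack.

The exponent has a simple explanation. Each deletion at degree $k$ sends about $qk$ orphans into the same degree class. A node of that class is thus promoted $qk$ times as often as it is deleted, whatever the attack. It reaches degree $k$ with probability about $\prod_{j<k}qj/(qj+1)\asymp k^{-1/q}$, and stays there for a time proportional to $1/(kf(k))$.

Products of this kind are standard when the growth and death rates are prescribed \cite{Deijfen}. Here the rates are random and depend on the whole network, and requests can fail. The proof must control both effects.

\subsection{Analysis}

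We first bound the number of preferential ends and of attacks on hubs. Each step adds $m$ or $2m$ links. Hence, for large $t$, the total degree $S$ of the nodes present lies between $m(t-1)$ and $5mt$ throughout step $t$. Let $\Phi_L=\sum_v\min(k_v,L)$, where $k_v$ is the degree of node $v$.

\begin{lemma}\label{lem:pref}
Whatever the victims and the requests, almost surely at most $Ct$ preferential ends are placed up to step $t$, for large $t$.
\end{lemma}

\pf At most $t/2$ nodes have degree $10m$ or more, so at least $t/2-1$ have smaller degree. For large $t$, each preferential end therefore raises $\Phi_{10m}$ by one with conditional probability at least $(t/2-1)/(5t)\ge1/11$. By Azuma's inequality and the Borel--Cantelli lemma, at least $\ell/12$ of the first $\ell$ preferential ends do so, for large $\ell$.

Now $\Phi_{10m}\le10m(t+1)$, and $\Phi_{10m}$ decreases only at attacks, by at most $10m$ each time. So it is raised at most $21mt$ times up to step $t$. \eop

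\begin{lemma}\label{lem:hubs}
Under the like-for-like algorithm, almost surely for large $t$ and all $L\ge1$, at most $Ct/L$ attacks up to step $t$ have $d\ge L$.
\end{lemma}

\pf Consider an attack together with its requests. If $d<L$, the removal lowers $\Phi_L$ by $d$ and the requests restore at most $d$. If $d\ge L$, the removal lowers $\Phi_L$ by $L$ and the requests restore nothing.

A preferential end adds at most $1$ to $\Phi_L$, and an entering node adds at most $m$. By Lemma~\ref{lem:pref}, these gains and the initial value total at most $Ct$. The claim follows because $\Phi_L\ge0$. \eop

This already proves part (b). Summing Lemma~\ref{lem:hubs} over $L\le5mn$ bounds the number of orphans by $Cn\log n$. If $q<1$, the law of large numbers shows that at least a fraction $(1-q)/2$ of the orphans make no request, and Lemma~\ref{lem:pref} gives the bound $Cn$.

\medskip
\noindent\textit{The rate equation.} We divide the process into {\em events} $i=1,2,\dots$, and let $t_i$ be the step containing event $i$. Each event has one of three types, and carries numbers $\alpha_i,\beta_i,b_i$ that are zero unless specified.
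\begin{itemize}
\item Stages 1 and 2 of step $t$ form one event, with $\alpha_i=r_t/\sum_vf(k_v)\le1/t$.
\item The placement of one preferential end is an event, with $\beta_i=1/S$.
\item The entry of the new nodes is an event, and $b_i\in\{1,2\}$ is their number.
\end{itemize}
The type and the three numbers are known before the event takes place.

Put $g_k=\beta_ik+q\alpha_ikf(k)$. For vectors $x=(x_k)_{k\ge m}$, with $x_{m-1}=0$, define
\begin{equation}\label{eq:P}
(P_ix)_k=x_k+g_{k-1}x_{k-1}-\bigl(g_k+\alpha_if(k)\bigr)x_k .
\end{equation}
The rate equation, with random coefficients, is
\begin{equation}\label{eq:rate}
M(i+1)=P_iM(i)+b_i\mathbf 1_m ,
\end{equation}
where $\mathbf 1_m$ is the unit vector at degree $m$. We will not determine the coefficients. The following bounds on their sums are enough.

\begin{lemma}\label{lem:clock}
Almost surely, for large $s$, the sums $A=\sum\alpha_i$ and $B=\sum\beta_i$ over any run of consecutive events that starts in step $s$ and ends in step $t$ satisfy
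\begin{align}
A+B&\le C\bigl(1+\log(t/s)\bigr),\label{eq:AB}\\
A&\ge c\log(t/s)-C.\label{eq:A}
\end{align}
\end{lemma}

\pf It suffices to show that $A+B\le C$ and $A\ge c$ for each block of steps $s\le u<2s$. The first bound follows from $\alpha_i\le1/s$, $\beta_i\le1/(s-1)$ and Lemma~\ref{lem:pref}.

For the second, fix $L$. Write $\alpha$ for the coefficient of the first event of step $u$. That step has an attack with $d\ge L$ with conditional probability
\[
r_u-\alpha\sum_{k<L}f(k)N_k(u)\ge r-2sL^\theta\alpha .
\]
By Azuma's inequality, for large $s$ the block contains at least $rs-2sL^\theta A-s^{2/3}$ such attacks. By Lemma~\ref{lem:hubs} it contains at most $2Cs/L$. Taking $L=\lceil8C/r\rceil$ gives $A\ge r/(4L^\theta)$. \eop

To treat (a) and (c) together, set $\bar q=q$ if $q>0$, and let $\gamma=1+\theta+1/\bar q$ in both cases. Put $K=n^{1/(5\gamma)}$ and $s_0=\lceil\sqrt n\,\rceil$. Let $i_0$ and $i_1$ be the first events of steps $s_0$ and $n$. From now on all vectors are restricted to $m\le k\le K$, which is consistent because $P_i$ is triangular.

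\begin{lemma}\label{lem:approx}
Almost surely, for large $n$, the matrices $P_i$ with $i_0\le i<i_1$ are nonnegative with column sums at most $1$. Every solution of (\ref{eq:rate}) with $\|M(i_0)\|_1\le Cs_0$ satisfies
\[
N_k(n)=M_k(i_1)+o(nk^{-\gamma})
\]
uniformly in $k\le K$.
\end{lemma}

The proof is in Appendix~\ref{app}. Since $k^{1+1/\bar q}f(k)\le k^\gamma$, it remains to prove the bounds (\ref{eq:main}) for $M_k(i_1)$. We may use a different initial vector for each bound.

We compare $M$ with fixed positive profiles $\pi$. Writing $u_k=kf(k)\pi_k$, Eq.~(\ref{eq:P}) reads, for $k>m$,
\begin{align}
(P_i\pi)_k-\pi_k={}&\beta_i\bigl[(k-1)\pi_{k-1}-k\pi_k\bigr]\nonumber\\
&+\alpha_i\bigl[q(u_{k-1}-u_k)-f(k)\pi_k\bigr].\label{eq:act}
\end{align}
Given a constant $\Lambda>0$, we define two profiles by
\begin{equation}\label{eq:profile}
\frac{u_{k-1}}{u_k}=1+\frac1{\bar qk}\mp\frac{\Lambda}{\bar qkf(k)} .
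\end{equation}
Equivalently, $\bar q(u_{k-1}-u_k)=(f(k)\mp\Lambda)\pi_k$. By (\ref{eq:f}) the last term of (\ref{eq:profile}) is summable. Hence $u_k\asymp k^{-1/\bar q}$ and
\begin{equation}\label{eq:pi}
\pi_k\asymp\frac1{k^{1+1/\bar q}f(k)}
\end{equation}
for either sign and {\em every} $\Lambda$. We can therefore take $\Lambda$ large enough to dominate the unknown coefficients without changing the tail.

\medskip
\noindent\textit{Upper bound.} By (\ref{eq:f}), $f$ is unbounded. Choose $k_0\ge m$ with $f(k_0)\ge\Lambda$, set $\pi_{k_0}=1$, and use (\ref{eq:profile}) with the minus sign for $k>k_0$.

Then $u_{k-1}\ge u_k$. Since $q\le\bar q$, the second bracket in (\ref{eq:act}) is at most $-\Lambda\pi_k$. For the first bracket,
\[
\frac{(k-1)\pi_{k-1}}{\pi_k}\le\Bigl(k+\frac1{\bar q}\Bigr)\frac{f(k)}{f(k-1)}\le k+\kappa ,
\]
because $f(k)/f(k-1)\le(k/(k-1))^\theta$. The constant $\kappa$ depends only on $\theta$ and $\bar q$. Thus, for $k>k_0$,
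\[
(P_i\pi)_k\le(1+\kappa\beta_i-\Lambda\alpha_i)\pi_k .
\]
By Lemma~\ref{lem:clock} we can fix $\Lambda$ so that $\kappa B-\Lambda A\le C$ on every run of events after $i_0$.

Take $M(i_0)=0$, so that $\|M(i)\|_1\le2t_i$. Define $y_{i_0}=2s_0$ and
\[
y_{i+1}=\max\bigl\{(1+\kappa\beta_i-\Lambda\alpha_i)y_i,\;2t_{i+1}\bigr\}.
\]
By induction, $M_k(i)\le y_i\pi_k$ for all $k\ge k_0$. The second entry of the maximum handles $k=k_0$. The first handles $k>k_0$, since $P_i$ is nonnegative.

Unrolling the recursion gives
\[
y_{i_1}\le\max_{i_0\le i\le i_1}2t_i\,e^{\kappa B-\Lambda A}\le Cn ,
\]
where $A$ and $B$ refer to the events $i,\dots,i_1-1$. With (\ref{eq:pi}), this is the upper bound for $k\ge k_0$. For $k<k_0$ it follows from $M_k\le2n$.

\medskip
\noindent\textit{Lower bound.} Now $\bar q=q>0$. Set $\pi_m=1$ and use (\ref{eq:profile}) with the plus sign for $k>m$.

The second bracket in (\ref{eq:act}) equals $\Lambda\pi_k$. The first is nonnegative, because $k\pi_k=u_k/f(k)$ is decreasing. Thus, for $k>m$,
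\[
(P_i\pi)_k\ge(1+\Lambda\alpha_i)\pi_k .
\]

Take $M(i_0)=s_0\pi$. We claim that $M_m(i)\ge c_0t_i$ for a constant $c_0\in(0,1]$. Event $i$ multiplies $M_m$ by a factor $1-O(\alpha_i+\beta_i)$ and adds $b_i$. By (\ref{eq:AB}), the product of these factors over any run within steps $t/2$ to $t$ is bounded below by a constant. If $t_i\le2s_0$, the claim follows from the initial value $s_0$. Otherwise it follows from the at least $t_i/2-2$ nodes that have entered since step $t_i/2$.

Define $y_{i_0}=c_0s_0$ and
\[
y_{i+1}=\min\bigl\{(1+\Lambda\alpha_i)y_i,\;c_0t_{i+1}\bigr\}.
\]
By induction, $M_k(i)\ge y_i\pi_k$ for all $k\ge m$. For large $n$ we have $\Lambda\alpha_i\le1$, so $1+\Lambda\alpha_i\ge e^{\Lambda\alpha_i/2}$.

Choose $\Lambda=2/c$, with $c$ the constant in (\ref{eq:A}). Then
\[
y_{i_1}\ge\min_{i_0\le i\le i_1}c_0t_i\,e^{\Lambda A/2}\ge c'n
\]
for a constant $c'>0$. Together with (\ref{eq:pi}) and Lemma~\ref{lem:approx}, this completes the proof of Theorem~\ref{thm:like}. \eop

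\section{Protection Against Adaptive Attackers}
\label{sec:adaptive}

We now drop the attack kernel. At each step an attack occurs with probability $r$, independently of the past. The attacker then picks {\em any} victim, with full knowledge of the history. It may, for example, always delete the largest hub.

We also let the preferential choices in stage 3 be proportional to $k+\delta$, for a fixed $\delta>-m$ \cite{DMS}. The case $\delta=0$ is the model of Section~\ref{sec:like}.

\medskip
\noindent\textbf{Promotion Algorithm.} Each orphan draws $j$ uniformly from $\{0,1,\dots,d-1\}$. If $j\ge m$, it requests degree $j$. Otherwise it makes no request.
\medskip

This is the PUSH move of \cite{LBS}. On average one node is promoted from each degree below $d$, which cancels the loss of the victim. Without a cap, however, requests for high degrees fail and are diverted to stage 3. The theorem shows that no attacker can exploit these failures.

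Set
\begin{equation}\label{eq:gamma2}
\gamma=2+\frac{m+\delta}{m(1+2r)},
\end{equation}
and, for $k\ge m$,
\begin{equation}\label{eq:yule}
p_k=(\gamma-1)\frac{\Gamma(m+\delta+\gamma-1)\,\Gamma(k+\delta)}{\Gamma(m+\delta)\,\Gamma(k+\delta+\gamma)} .
\end{equation}
This is a probability distribution with $p_k\sim Ck^{-\gamma}$. Let $\tau_j=\sum_{k>j}p_k$, and let $T_j$ be the number of nodes of degree greater than $j$.

\begin{theorem}\label{thm:adaptive}
Under the promotion algorithm, for every attacker, almost surely
\begin{equation}\label{eq:W1}
\sum_{j\ge m}\bigl|T_j(n)-n\tau_j\bigr|\le n^{\frac12+\frac1\gamma+o(1)} .
\end{equation}
Consequently $N_k(n)=(1+o(1))\,np_k$ uniformly in $m\le k\le n^\eta$, for every $\eta<(\gamma-2)/(2\gamma^2)$.
\end{theorem}

For $\delta=0$ the exponent is $2+1/(1+2r)$, which lies in $[7/3,3)$. The limit is then heavy tailed at every attack rate. Varying $\delta$ gives every $\gamma>2$.

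\subsection{Analysis}

We prove a lower bound on each $T_j$. The total degree is known, and this will force the matching upper bound.

Put $\mu=2m(1+r)$ and $\nu=\mu-m$, so that $(\gamma-1)\nu=\mu+\delta$. From (\ref{eq:yule}) one checks that $\tau_{m-1}=1$ and
\begin{equation}\label{eq:tau}
(j+\delta)p_j=(\gamma-1)\tau_j .
\end{equation}
Sum this over $j\ge m$ and use $\sum_jjp_j=m+\sum_{j\ge m}\tau_j$. The result is
\begin{equation}\label{eq:sumtau}
\sum_{j\ge m}\tau_j=\frac{m+\delta}{\gamma-2}=\nu .
\end{equation}

Call a preferential end {\em regular} unless it comes from a failed request. Let $\nu_u$ be the number of regular ends in step $u$. It equals $m$ if there is no attack, and $2m+\mathrm{Bin}(d,m/d)$ if there is one. Its conditional mean is therefore $\nu$, whatever the victim.

Let $Q_{j,u}$ be the number of requests for degree $j\ge m$ in step $u$. Let $I_{j,u}$ indicate that step $u$ has a victim of degree greater than $j$. Then $Q_{j,u}$ is $\mathrm{Bin}(d,1/d)$ if $I_{j,u}=1$, and zero otherwise. So $Q_{j,u}-I_{j,u}$ has conditional mean zero.

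These variables have uniformly bounded exponential moments. Put $\omega=\sqrt n\log n$. Bernstein's inequality for martingales, a union bound and the Borel--Cantelli lemma show that the following hold almost surely, for large $n$ and all $j\le n$.
\begin{enumerate}
\item[(i)] The sums of $\nu_u-\nu$ and of $Q_{j,u}-I_{j,u}$ over any interval of steps up to $n$ are at most $\omega$ in absolute value. Also $\nu_u\le C\log n$ for $u\le n$.
\item[(ii)] The total degree at the start of step $u\le n$ is $\mu u+O(\omega)$.
\item[(iii)] In any run of consecutive regular ends up to step $n$, the number that land on nodes of degree $j$ is within $\omega$ of the sum of their conditional probabilities of doing so.
\end{enumerate}

We claim that, at every moment of every step $t\le n$,
\begin{equation}\label{eq:barrier}
T_j\ge\tau_jt-\varepsilon_j\qquad(m-1\le j\le n),
\end{equation}
where $\varepsilon_{m-1}=\omega$ and $\varepsilon_j=\varepsilon_{j-1}+C\omega\log^2n$. The case $j=m-1$ holds because at least $t-1$ nodes are present. Assume (\ref{eq:barrier}) for $j-1$.

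Call a moment of step $u$ {\em good} if $T_j\ge\tau_ju-\varepsilon_{j-1}$. The initial moment is good. Consider a moment of step $t$ that is not good, and let the last good moment before it lie in step $s$. At every moment in between, in step $u$ say, the induction hypothesis gives
\[
N_j=T_{j-1}-T_j>p_ju>0 .
\]
This has two consequences in the steps $s<u<t$.

First, every request for degree $j$ succeeds and raises $T_j$ by one. The only operation that lowers $T_j$ is the removal of a victim. By (i), requests and removals together lower $T_j$ by at most $\omega$.

Second, by (ii) and (\ref{eq:tau}), each regular end lands on a node of degree $j$ with conditional probability at least
\[
\frac{(j+\delta)p_ju}{(\mu+\delta)u+C\omega}\ge\frac{\tau_j}{\nu}\Bigl(1-\frac{C\omega}u\Bigr).
\]
By (i) and (iii), the regular ends raise $T_j$ by at least
\[
\frac{\tau_j}\nu\sum_{s<u<t}\nu_u\Bigl(1-\frac{C\omega}u\Bigr)-\omega\ge\tau_j(t-s)-C\omega\log^2n .
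\]
Steps $s$ and $t$ each lower $T_j$ by at most one. Adding these changes to the value at the last good moment proves (\ref{eq:barrier}), with a constant that does not depend on $j$.

Thus $\varepsilon_j\le jn^{1/2+o(1)}$. Use (\ref{eq:barrier}) for $j\le J=n^{1/(2\gamma)}$, and $T_j\ge0$ for larger $j$. Since $\tau_j\asymp j^{1-\gamma}$,
\begin{align*}
\sum_{j\ge m}\bigl(n\tau_j-T_j(n)\bigr)_+&\le J^2n^{1/2+o(1)}+CnJ^{2-\gamma}\\
&=n^{\frac12+\frac1\gamma+o(1)} .
\end{align*}
On the other hand, $\sum_{j\ge m}T_j(n)$ is the total degree minus $mn$. By (ii) and (\ref{eq:sumtau}),
\[
\sum_{j\ge m}\bigl(T_j(n)-n\tau_j\bigr)=O(\omega).
\]
The positive deviations therefore obey the same bound as the negative ones, which proves (\ref{eq:W1}). The last assertion follows from $N_k=T_{k-1}-T_k$ and $p_k\asymp k^{-\gamma}$. \eop

\section{The Cost of Protection}
\label{sec:cost}

\subsection{The Number of Rewired Links}

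We define the {\em cost} up to step $n$ as the sum of the degrees of the victims. In our model this is the number of orphans. No protocol can avoid this cost by declining to compensate. An attack destroys at least $d/2$ links, and all but the initial links had to be created at some time.

\begin{theorem}\label{thm:cost}
Let the attack be as in Section~\ref{sec:like}, with $f(k)=k^\theta$. Consider any protocol that keeps all degrees at least $m$. Suppose that almost surely, for large $t$,
\begin{equation}\label{eq:hyp}
c\,tk^{-\gamma}\le N_k(t)\le C\,tk^{-\gamma}\qquad(m\le k\le K_t),
\end{equation}
where $\gamma\le2+\theta$ and $K_t\to\infty$ is nonrandom. Then, almost surely, the cost up to step $n$ divided by $n$ tends to infinity. If $K_t=t^\eta$ with $\eta>0$, the cost is at least $c'n\log n$ for large $n$, where $c'>0$.
\end{theorem}

\pf We may assume $K_t\le t^{1/4}$. Given the past and an attack with $d\le K_t$, the mean of $d$ is at least
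\[
\frac cC\,\frac{\sum_{k=m}^{K_t}k^{1+\theta-\gamma}}{\sum_{k=m}^{K_t}k^{\theta-\gamma}} .
\]
The second fraction is nonincreasing in $\gamma$, and it is of order $\log K_t$ at $\gamma=2+\theta$. Victims with $d>K_t$ can only increase the mean of $\min(d,K_t)$.

So the cost of step $t$, truncated at $K_t$, has conditional mean at least a constant times $r\log K_t$. By Azuma's inequality, the sum of the truncated costs differs from the sum of their conditional means by $O(n^{3/4}\log n)$. \eop

Theorems~\ref{thm:like} and~\ref{thm:cost} together locate the threshold exactly. Every $\gamma>2+\theta$ is maintained at bounded average cost per step, by taking $q=1/(\gamma-1-\theta)$. No $\gamma\le2+\theta$ can be. At $\gamma=2+\theta$, the choice $q=1$ has the optimal order of cost, $\log n$ per step, among protocols that keep the PL over a polynomial range.

There is also a consequence for partial compliance. Suppose that each orphan, independently with a fixed positive probability, follows the original rule of \cite{RSBR}. Lemma~\ref{lem:pref} then bounds the cost by $O(n)$, whatever the other orphans request. So (\ref{eq:hyp}) is possible only for $\gamma>2+\theta$. In particular, a heavy tail under the linear attack requires the fraction of such orphans to vanish.

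\subsection{Finding a Node of a Given Degree}

Requests can be served with the preferential sampler that the network already uses. An orphan draws nodes until one of the requested degree appears, and that node is uniform in its class. Suppose that the request fails after $\lceil t^\zeta\rceil$ unsuccessful draws, where $0<\zeta<1$ is arbitrarily small. Then Theorems~\ref{thm:like} and~\ref{thm:adaptive} remain true, with smaller powers of $n$ for the ranges and a slower polynomial rate in (\ref{eq:W1}).

For Theorem~\ref{thm:like}, note that Lemmas~\ref{lem:pref}--\ref{lem:clock} do not rely on requests succeeding. A request for degree $k$ fails with probability at most $e^{-a(N_k-k)_+}$, where $a=kt^{\zeta-1}/(5m)$. Since $xe^{-a(x-k)_+}\le k+1/a$, the bias in Appendix~\ref{app} grows by only $O(k^\theta t^{-\zeta})$ per step. Its sum $O(k^\theta n^{1-\zeta})$ is harmless for $k\le n^\eta$ with $\eta$ small.

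The proof of Theorem~\ref{thm:adaptive} needs a request for degree $j$ to succeed only when $N_j>p_ju$ and $u\ge\sqrt n$, since all earlier moments are good. It then fails with probability at most $\exp(-cu^\zeta j^{1-\gamma})$. For small $\eta$, almost surely no such failure occurs with $j\le n^\eta$, and the proof goes through with $J=n^\eta$.

\section{Concluding Remarks}

The exponential cutoff found in \cite{RSBR} can be avoided by local repair. It suffices that a positive fraction of the orphans seek a node with the degree of the one they lost. The resulting exponent is independent of the attack rate and can take any value that the cost bound allows for bounded or logarithmic rewiring. With full compliance, the promotion algorithm sustains a heavy tail against every choice of victims.

Some questions remain open. Theorem~\ref{thm:like} determines $N_k(n)/n$ up to constant factors, and we have not proved that this ratio converges when the attack rate is constant. The powers of $n$ that limit the ranges in both theorems have not been optimized. Finally, our results concern degrees only, and connectivity and distances under these rules need a separate analysis.

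\appendix

\section{Accuracy of the Rate Equation}\label{app}

We prove Lemma~\ref{lem:approx}. For $i\ge i_0$ we have $\alpha_i,\beta_i\le2/\sqrt n$, while $kf(k)\le K^{1+\theta}\le n^{1/5}$. So the diagonal entries of $P_i$ are nonnegative for large $n$. The other entries are nonnegative by definition, and column $k$ sums to at most $1-\alpha_if(k)$.

Let $N[i]$ be the vector of degree counts before event $i$. Define $E$ by $E(1)=0$ and
\[
N[i+1]=P_iN[i]+b_i\mathbf 1_m+E(i+1)-E(i).
\]
At an entry event the increment of $E$ is zero. At a preferential end it has conditional mean zero, because the end lands on degree $k$ with probability $\beta_ikN_k$.

At an attack event, a victim of degree $k$ occurs with probability $\alpha_if(k)N_k$. Its removal lowers $N_k$ by one, and the requests move $\min\{\mathrm{Bin}(k,q),N_k-1\}$ further nodes from degree $k$ to degree $k+1$. If $N_k>k$, the mean of this number is $qk$, exactly as in (\ref{eq:P}). If $N_k\le k$, it differs from $qk$ by at most $k$, and such a victim has probability at most $k^{1+\theta}/t$.

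So the increment of $E_k$ has conditional mean at most $2k^{2+\theta}/t$ in absolute value. These biases sum to $O(k^{2+\theta}\log n)$.

The remaining part of $E_k$ is a martingale with increments $O(k)$. By Lemma~\ref{lem:pref}, $i_1\le Cn$. Apply Azuma's inequality to the first $Cn$ events, with a union bound over $k$ and the Borel--Cantelli lemma. Almost surely, for large $n$,
\[
\max_{i\le i_1}|E_k(i)|\le Ck\sqrt{n\log n}\qquad(k\le K).
\]

Now let $X(i)=N[i]-E(i)-M(i)$. Then
\[
X(i+1)=P_iX(i)+(P_i-I)E(i).
\]
Take $\ell^1$ norms over the degrees $m,\dots,k$. The matrix $P_i$ does not increase this norm, and
\[
\|(P_i-I)E(i)\|_1\le C(\alpha_i+\beta_i)\,k^{3+\theta}\sqrt{n\log n}.
\]
Also $\|X(i_0)\|_1\le Ck^2\sqrt{n\log n}$. By (\ref{eq:AB}), the sum of $\alpha_i+\beta_i$ over $i_0\le i<i_1$ is $O(\log n)$. Therefore
\[
|N_k(n)-M_k(i_1)|\le Ck^{3+\theta}\sqrt n\,(\log n)^{3/2}.
\]
Since $\gamma\ge2+\theta>2$, we have $\gamma+3+\theta\le2\gamma+1<5\gamma/2$. The right side is thus $o(nk^{-\gamma})$ uniformly in $k\le n^{1/(5\gamma)}$. \eop

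\begin{thebibliography}{99}

\bibitem{AB} R. Albert and A.-L. Barab\'asi, Rev. Mod. Phys. \textbf{74}, 47 (2002).

\bibitem{SR} N. Sarshar and V. Roychowdhury, Phys. Rev. E \textbf{69}, 026101 (2004).

\bibitem{RSBR} B. A. Rezaei, N. Sarshar, P. O. Boykin and V. P. Roychowdhury, \textit{Disaster management in scale-free networks: Recovery from and protection against intentional attacks}, arXiv:cond-mat/0504185; journal version in Physica A \textbf{381}, 497 (2007).

\bibitem{BA} A.-L. Barab\'asi and R. Albert, Science \textbf{286}, 509 (1999).

\bibitem{FLL} T. Fenner, M. Levene and G. Loizou, \textit{A stochastic evolutionary model exhibiting power-law behaviour with an exponential cutoff}, arXiv:cond-mat/0209463.

\bibitem{BBK} B. Budnick, O. Biham and E. Katzav, \textit{The effect of preferential node deletion on the structure of networks that evolve via preferential attachment}, arXiv:2505.16574.

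\bibitem{GS} X. Gong and G. Samorodnitsky, \textit{How robust is scale-free structure? Phase transitions in preferential attachment model under attack}, arXiv:2609.10839.

\bibitem{KG} B. Karrer and G. Ghoshal, \textit{Preservation of network degree distributions from non-uniform failures}, arXiv:0711.1602.

\bibitem{LBS} X. Lu, E. Bulut and B. Szymanski, \textit{Towards limited scale-free topology with dynamic peer participation}, arXiv:1607.02733.

\bibitem{HST} T. Hayes, J. Saia and A. Trehan, \textit{The Forgiving Graph: A distributed data structure for low stretch under adversarial attack}, arXiv:0902.2501.

\bibitem{LHP} C. W. Lynn, C. M. Holmes and S. E. Palmer, \textit{Emergent scale-free networks}, arXiv:2210.06453.

\bibitem{Deijfen} M. Deijfen, \textit{Random networks with preferential growth and vertex death}, arXiv:1509.07033.

\bibitem{DMS} S. N. Dorogovtsev, J. F. F. Mendes and A. N. Samukhin, Phys. Rev. Lett. \textbf{85}, 4633 (2000).

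\end{thebibliography}

\end{document}
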